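\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\I}{{\bf 1}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbf F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}

\begin{document}
\title{Mass-stationarity and the space shift formula:\\
A proof by a change of test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last proved that the exceedance random measure of a spectrally decomposable
field on a locally compact Abelian group is mass-stationary if and only if
the spectral field obeys the space shift formula. We give a short proof of
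this theorem in its original generality. Integrating out the Pareto variable
turns each instance of the Mecke equation into an instance of the space shift
formula, and an explicit test function shows that all instances are obtained.
Neither auxiliary thresholds nor a passage to the limit are needed. We then
give brief, self-contained derivations of the associated stationary tail
measure and of its spectral representation.
\end{abstract}

\section{Introduction}

Basrak and Segers \cite{BaSe09} described a stationary regularly varying time
series near a large observation by means of its tail process $Y$. This process
factorizes into a Pareto variable $|Y_0|$ and an independent spectral process
$W$. The stationarity of the series survives as an identity for $W$, the time
change formula, which in fact characterizes spectral processes; see
\cite{DoHaSo18,Jan19} and the monograph \cite{KulSo20}. Planini\'c
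\cite{Plan23} showed for $\Z^d$ that the formula holds exactly when the
exceedances of $Y$ are point-stationary. Last \cite[Theorem 5.2]{Last23}
extended this to measurable fields on a locally compact Abelian group. There
point-stationarity becomes mass-stationarity, and the identity is called the
space shift formula. Our purpose is to simplify the proof of Last's theorem.

The harder implication starts from mass-stationarity. This property involves
only sites where $|Y_s|>1$, while the space shift formula involves all sites
where $|Y_s|>0$. In \cite[Section 2.2]{Plan23} and \cite{Last23} the gap is
closed in two stages. One first derives, for each threshold
$\varepsilon\in(0,1]$, the identity of Planini\'c and Soulier
\cite[Lemma 2.2]{PlanSo18}, and then lets $\varepsilon\to0$. The more recent
treatment in \cite{Hash25} takes the identities at all thresholds as its
hypothesis and also passes to a limit. The opposite implication is obtained in
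\cite{Plan23} from the existence of a regularly varying field with a given
spectral process, and in \cite{Last23,Hash25} from a direct calculation.

Both stages can be dropped. Given $W$, the site $s$ is an exceedance with
probability $\min\{1,|W_s|\}^\alpha$, where $\alpha$ is the Pareto index. This
is positive whenever $|W_s|>0$, so we can divide by it inside the test
function. Consequently one calculation proves both implications. The
calculation is a symmetric form of the direct one in \cite{Last23}, and it uses
the familiar fact that radial integration produces homogeneous functions; see
e.g.\ \cite[proof of Theorem 3.1]{PlanSo18} and \cite{Hash26}. The step that
we have not found in the literature is its explicit reversal by the test
function \eqref{einvert} below.

Section \ref{secexceedance} fixes the setting. Section \ref{secmain} contains
Last's theorem and the new proof, which uses only Tonelli's theorem and the
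scaling of the Pareto density. The next two sections treat the other principal
results of \cite{Last23}: the construction of the stationary tail measure
(Section \ref{sectail}) and its spectral representation (Section
\ref{secspectral}). There we claim no more than a short arrangement of known
ideas. The random shift construction comes from \cite{DoHaSo18,So22,Last23},
and the normalization we use is due to Hashorva \cite[Section 2]{Hash25} in the
case of $\R^d$. No result of these papers is assumed in our proofs.

\section{Exceedance random measures}\label{secexceedance}

We adopt the setting of \cite[Section 5]{Last23}. Let $\BG$ be a locally
compact Hausdorff Abelian group with Haar measure $\lambda$. We take $\BG$ to
be $\sigma$-compact, as is tacitly done in \cite{Last23}, so that Tonelli's
theorem applies. Let $\BH$ be a measurable cone, that is, a measurable space
with a measurable action $(u,x)\mapsto ux$ of the multiplicative group
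$(0,\infty)$. Let $|\cdot|\colon\BH\to[0,\infty)$ be measurable with
$|ux|=u|x|$.

Functions $\omega\colon\BG\to\BH$ are scaled pointwise and shifted by
$\theta_s\omega:=\omega(\cdot+s)$. These two operations commute. We fix a set
$\bF$ of such functions that is closed under both, together with a
$\sigma$-field on $\bF$ for which $(\omega,s)\mapsto(\theta_s\omega,\omega(0))$
and $(\omega,u)\mapsto u\omega$ are measurable. The identity on $\bF$ is
denoted by $Y=(Y_s)_{s\in\BG}$. We put $W:=|Y_0|^{-1}Y$ on $\{|Y_0|>0\}$; the
value of $W$ elsewhere plays no role.

All test functions are measurable with values in $[0,\infty]$, and
$0\cdot\infty:=0$. A function $f$ on $\bF$ is {\em $\beta$-homogeneous} if
$f(u\omega)=u^\beta f(\omega)$ for all $u>0$ and $\omega\in\bF$. For functions
on $\bF\times\BG$ the term refers to the first argument. We write $\BE_\nu$ for
integration with respect to a measure $\nu$ on $\bF$, finite or not.

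The {\em exceedance random measure} is
\[
\xi(ds):=\I\{|Y_s|>1\}\,\lambda(ds).
\]
Let $\BQ$ be a probability measure on $\bF$. As in \cite[Section 3]{Last23},
$\xi$ is called {\em mass-stationary} w.r.t.\ $\BQ$ if the Mecke equation
\begin{align}\label{emecke}
\BE_\BQ\int h(\theta_sY,-s)\,\xi(ds)=\BE_\BQ\int h(Y,s)\,\xi(ds)
\end{align}
holds for all test functions $h$ on $\bF\times\BG$. The equation goes back to
\cite{Mecke}, and the terminology is explained by \cite[Theorem 6.3]{LaTho09}.

\section{Spectrally decomposable fields}\label{secmain}

Fix $\alpha>0$ and let $\rho(du):=\alpha u^{-\alpha-1}\,du$ on $(0,\infty)$.
For $c>0$, $a\ge0$ and measurable $\varphi\ge0$ we have
\begin{align}\label{erho}
\int\varphi(cu)\,\rho(du)=c^\alpha\int\varphi(u)\,\rho(du),\qquad
\int\I\{ua>1\}\,\rho(du)=a^\alpha .
\end{align}
A probability measure $\BQ$ on $\bF$ is {\em spectrally decomposable} with
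index $\alpha$ if $|Y_0|$ has the Pareto distribution $\I\{u>1\}\rho(du)$ and
is independent of $W$. Then $|W_0|=1$ almost surely, and every test function
$f$ on $\bF$ satisfies
\begin{align}\label{edecomp}
\BE_\BQ f(Y)=\BE_\BQ\int f(uW)\I\{u>1\}\,\rho(du).
\end{align}

\begin{theorem}[Last]\label{tmain}
Let $\BQ$ be spectrally decomposable with index $\alpha$. Then $\xi$ is
mass-stationary w.r.t.\ $\BQ$ if and only if the space shift formula
\begin{align}\label{eshift}
\BE_\BQ\int g(\theta_sW,-s)\I\{|W_s|>0\}\,\lambda(ds)
=\BE_\BQ\int g(|W_s|^{-1}W,s)|W_s|^\alpha\,\lambda(ds)
\end{align}
holds for all measurable $g\colon\bF\times\BG\to[0,\infty]$. Here the integrand
on the right is $0$ if $|W_s|=0$.
\end{theorem}

\begin{proof}
Put $m(\omega,s):=\min\{|\omega(0)|,|\omega(s)|\}$ and, for a test function $h$,
\[
\hat h(\omega,s):=\int h(u\omega,s)\I\{u\,m(\omega,s)>1\}\,\rho(du).
\]
This function vanishes where $m=0$, and it is $\alpha$-homogeneous by
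\eqref{erho}. Both $m(\theta_sW,-s)$ and $m(W,s)$ equal $\min\{1,|W_s|\}$, so
at these two points the indicator is $\I\{u>1,\,u|W_s|>1\}$. Hence
\eqref{edecomp} gives
\begin{align}
\BE_\BQ\int h(\theta_sY,-s)\,\xi(ds)
&=\BE_\BQ\int\hat h(\theta_sW,-s)\I\{|W_s|>0\}\,\lambda(ds),\label{eleft}\\
\BE_\BQ\int h(Y,s)\,\xi(ds)
&=\BE_\BQ\int\hat h(W,s)\,\lambda(ds)\notag\\
&=\BE_\BQ\int\hat h(|W_s|^{-1}W,s)|W_s|^\alpha\,\lambda(ds).\label{eright}
\end{align}
Thus {\em equation \eqref{emecke} for $h$ is equation \eqref{eshift} for
$\hat h$}. In particular the space shift formula implies mass-stationarity.

For the converse, let $g$ be given and take
\begin{align}\label{einvert}
h(\omega,s):=g(|\omega(s)|^{-1}\omega,s)\,
\frac{|\omega(s)|^\alpha}{m(\omega,s)^\alpha}
\end{align}
where $m>0$, and $h:=0$ elsewhere. Since $h$ is $0$-homogeneous, \eqref{erho}
gives $\hat h=m^\alpha h$. Therefore $\hat h(\omega,s)=g(\omega,s)$ whenever
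$|\omega(s)|=1$ and $|\omega(0)|>0$. Both sides of \eqref{eshift} evaluate the
test function only at such points. So \eqref{emecke} for this $h$ is
\eqref{eshift} for $g$.
\end{proof}

\begin{remark}\rm
The function \eqref{einvert} can also be checked directly. Write $x:=|W_s|$.
Given $W$, the event $\{|Y_s|>1\}$ has probability $\min\{1,x\}^\alpha$. If
$x>0$, then
\[
h(\theta_sY,-s)=\frac{g(\theta_sW,-s)}{\min\{1,x\}^\alpha},\qquad
h(Y,s)=\frac{g(x^{-1}W,s)\,x^\alpha}{\min\{1,x\}^\alpha}.
\]
Conditioning on $W$ in \eqref{emecke} cancels the denominators and leaves
\eqref{eshift}.
\end{remark}

\begin{remark}\rm
Fix $r>0$ and run the proof with
$m(\omega,s):=\min\{|\omega(0)|,|\omega(s)|/r\}$. The indicator in $\hat h$ is
now $\I\{u>1,\,u|W_s|>r\}$ at $(W,s)$ and $\I\{u>r,\,u|W_s|>1\}$ at
$(\theta_sW,-s)$. After replacing $u$ by $ru$ in the second case, we see that
\eqref{eshift} for $\hat h$ reads
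\[
r^{-\alpha}\,\BE_\BQ\int h(r\theta_sY,-s)\I\{r|Y_s|>1\}\,\lambda(ds)
=\BE_\BQ\int h(Y,s)\I\{|Y_s|>r\}\,\lambda(ds).
\]
The second paragraph of the proof is unchanged. Hence this identity, required
for all $h$ and any single $r$, is equivalent to the space shift formula. This
contains \cite[Lemma 5.6]{Last23}, whose proof there relies on the tail
measure.
\end{remark}

\section{Tail measures}\label{sectail}

Choose a measurable $q\colon\BG\to(0,\infty)$ with $\int q\,d\lambda=1$ and put
\[
p(\omega):=\int q(s)\I\{|\omega(s)|>0\}\,\lambda(ds),\qquad\omega\in\bF.
\]
The function $p$ is $0$-homogeneous with values in $[0,1]$. The set $\{p=0\}$
consists of those $\omega$ with $|\omega(s)|=0$ for $\lambda$-a.e.\ $s$, so it
is invariant under shifts and scalings. On this set we define $p^{-1}:=0$.

As in \cite[Section 6]{Last23}, a measure $\nu$ on $\bF$ is a {\em stationary
tail measure} with index $\alpha$ if $\nu(p=0)=0$ and
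\[
\nu(\theta_tY\in\cdot)=\nu,\qquad\nu(uY\in\cdot)=u^\alpha\nu,\qquad
\BE_\nu\,\xi(B)=\lambda(B)
\]
for all $t\in\BG$, $u>0$ and Borel sets $B\subset\BG$. We write
$\nu_\xi:=\nu(\cdot\cap\{|Y_0|>1\})$, which is the Palm measure of $\xi$.

For a test function $f$ on $\bF$ let
$\tilde f(\omega):=\int f(u\omega)\,\rho(du)$. By \eqref{erho}, $\tilde f$ is
$\alpha$-homogeneous. We link a measure $\nu$ to a spectrally decomposable
$\BQ$ through the relation
\begin{align}\label{elink}
\BE_\nu f(\theta_tY)\I\{|Y_t|>0\}=\BE_\BQ\tilde f(W)
\quad\text{for all $t\in\BG$ and all $f$.}
\end{align}
The first lemma collects standard facts; cf.\
\cite[Lemma 6.2 and Proposition 6.4]{Last23}.

\begin{lemma}\label{lpolar}
Let $\nu$ be a stationary tail measure with index $\alpha$. Then $\nu$ is
$\sigma$-finite, $\BQ:=\nu_\xi$ is a spectrally decomposable probability
measure with $\BQ(p=0)=0$, and \eqref{elink} holds.
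\end{lemma}
\begin{proof}
Take compact sets $B_k\uparrow\BG$ and let
$X_k:=\lambda(\{s\in B_k:k|Y_s|>1\})$. Then
$\BE_\nu X_k=k^\alpha\lambda(B_k)<\infty$. Hence the sets $\{X_k>1/k\}$ have
finite measure. They increase to $\{p>0\}$, so $\nu$ is $\sigma$-finite.
Tonelli's theorem and stationarity now give $\nu(|Y_0|>1)=1$.

By homogeneity, $\nu(W\in A,|Y_0|>r)=r^{-\alpha}\BQ(W\in A)$ for all $r>0$ and
measurable $A$. Thus on $\{|Y_0|>0\}$ the image of $\nu$ under $(W,|Y_0|)$ is
$\BQ(W\in\cdot)\otimes\rho$. This proves spectral decomposability and
\eqref{elink} for $t=0$. Stationarity yields \eqref{elink} for all $t$.
Finally, $\BQ(p=0)\le\nu(p=0)=0$.
\end{proof}

Next we solve \eqref{elink} for $\nu$, in the manner of the inversion formula
of \cite{Mecke}. A measure is {\em s-finite} if it is a countable sum of finite
measures. Tonelli's theorem extends to such measures by summation.

\begin{lemma}\label{linverse}
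Let $\BQ$ be spectrally decomposable and let $\nu$ be an s-finite measure
satisfying $\nu(p=0)=0$ and \eqref{elink}. Then, for all $f$,
\begin{align}\label{enu}
\BE_\nu f(Y)=\BE_\BQ\int\tilde f(\theta_{-s}W)\,p(\theta_{-s}W)^{-1}q(s)\,\lambda(ds).
\end{align}
\end{lemma}
\begin{proof}
By the definition of $p$,
\[
\BE_\nu f(Y)=\int\BE_\nu\big[f(Y)p(Y)^{-1}\I\{|Y_s|>0\}\big]\,q(s)\,\lambda(ds).
\]
Apply \eqref{elink} with $t=s$ to the function $(fp^{-1})\circ\theta_{-s}$ and
use that $p$ is $0$-homogeneous.
\end{proof}

The following theorem is the existence and uniqueness statement of
\cite[Corollary 6.12]{Last23}.

\begin{theorem}\label{ttail}
Let $\BQ$ be spectrally decomposable with index $\alpha$ and $\BQ(p=0)=0$. If
$\xi$ is mass-stationary w.r.t.\ $\BQ$, then there is exactly one stationary
tail measure $\nu$ with $\nu_\xi=\BQ$. It has index $\alpha$ and is given by
\eqref{enu}.
\end{theorem}
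\begin{proof}
The index of $\nu$ is the Pareto index of $\nu_\xi$, so uniqueness follows from
the two lemmas. For existence, define $\nu$ by \eqref{enu}. As an image of a
$\sigma$-finite measure, $\nu$ is s-finite. The homogeneity of $\tilde f$ gives
$\nu(uY\in\cdot)=u^\alpha\nu$, and the invariance of $\{p=0\}$ gives
$\nu(p=0)=0$.

To verify \eqref{elink}, fix $t$ and $f$ and consider the $\alpha$-homogeneous
function
\[
g(\omega,s):=\tilde f(\omega)\,p(\theta_{-t}\omega)^{-1}q(t+s).
\]
We substitute $t-s$ for $s$ in \eqref{enu} and then use Theorem \ref{tmain}.
This gives
\begin{align*}
\BE_\nu f(\theta_tY)\I\{|Y_t|>0\}
&=\BE_\BQ\int g(\theta_sW,-s)\I\{|W_s|>0\}\,\lambda(ds)\\
&=\BE_\BQ\int g(W,s)\I\{|W_s|>0\}\,\lambda(ds)=\BE_\BQ\tilde f(W),
\end{align*}
because $\int q(t+s)\I\{|W_s|>0\}\,\lambda(ds)=p(\theta_{-t}W)>0$ almost surely.

The hypotheses of Lemma \ref{linverse} pass from $\nu$ to each of its shifts.
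All these measures are therefore given by \eqref{enu}, so $\nu$ is stationary.
Applying \eqref{elink} with $t=0$ to $f(\omega)\I\{|\omega(0)|>1\}$ and
comparing with \eqref{edecomp}, we get $\nu_\xi=\BQ$. In particular
$\nu(|Y_s|>1)=1$ for all $s$, whence $\BE_\nu\,\xi(B)=\lambda(B)$.
\end{proof}

\begin{remark}\rm
Let $\nu$ be as in Theorem \ref{ttail}. Suppose that $H$ is a $0$-homogeneous
test function on $\bF\times\BG$ with
$\int H(\omega,s)\I\{|\omega(s)|>0\}\,\lambda(ds)=1$ at $\omega=\theta_tW$, for
$\lambda$-a.e.\ $t$ and $\BQ$-a.s. By \eqref{enu} the same equation holds for
$\nu$-a.e.\ $\omega$. We may then replace $q(s)p(\omega)^{-1}$ by
$H(\omega,s)$ in the proof of Lemma \ref{linverse} and obtain
\[
\BE_\nu f(Y)=\BE_\BQ\int\tilde f(\theta_{-s}W)H(\theta_{-s}W,s)\,\lambda(ds).
\]
This is the formula of \cite[Theorem 6.6]{Last23}.
\end{remark}

\section{Spectral representation}\label{secspectral}

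The next result is \cite[Theorem 7.3]{Last23}. Earlier versions for $\Z$ and
$\R$ are in \cite{DoHaSo18,So22}, and general polar representations are studied
in \cite{EvMol18,BlaHashShev22,Hash26}. The proof below needs only Lemmas
\ref{lpolar} and \ref{linverse}. Since $p\le1$, the normalizing functional is
automatically finite.

\begin{theorem}\label{tspectral}
Let $\nu$ be a stationary tail measure with index $\alpha$, let
$\BQ:=\nu_\xi$, and define the probability measure
\[
\BQ^*:=\BE_\BQ\int\I\{p(\theta_{-s}W)^{-1/\alpha}\theta_{-s}W\in\cdot\}\,q(s)\,\lambda(ds).
\]
Then
\begin{align}\label{espectral}
\nu=\BE_{\BQ^*}\int\I\{uY\in\cdot\}\,\rho(du).
\end{align}
Moreover, $\BE_{\BQ^*}|Y_s|^\alpha=1$ for all $s\in\BG$, and every
$0$-homogeneous test function $g$ on $\bF\times\BG$ satisfies
\begin{align}\label{etilt}
\BE_{\BQ^*}\int g(Y,s)|Y_s|^\alpha\,\lambda(ds)
=\BE_{\BQ^*}\int g(\theta_{-s}Y,s)|Y_0|^\alpha\,\lambda(ds).
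\end{align}
\end{theorem}
\begin{proof}
The two lemmas give $\BQ(p=0)=0$, so that $\BQ^*$ is well defined, and they give
\eqref{enu}. Since $\tilde f$ is $\alpha$-homogeneous, the right-hand side of
\eqref{enu} is $\BE_{\BQ^*}\tilde f(Y)$. This is \eqref{espectral}. For fixed
$s$, we combine \eqref{espectral} with \eqref{erho} and stationarity to get
\begin{align*}
\BE_{\BQ^*}g(Y,s)|Y_s|^\alpha&=\BE_\nu\,g(Y,s)\I\{|Y_s|>1\}\\
&=\BE_\nu\,g(\theta_{-s}Y,s)\I\{|Y_0|>1\}
=\BE_{\BQ^*}g(\theta_{-s}Y,s)|Y_0|^\alpha .
\end{align*}
For $g\equiv1$ the common value is $1$. Integration over $s$ gives
\eqref{etilt}.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{tmain} does not use the invariance of $\lambda$, and
it transforms the two sides of \eqref{emecke} separately. The theorem therefore
remains true if $\lambda$ is replaced by one $\sigma$-finite measure on the
left-hand sides of \eqref{emecke} and \eqref{eshift} and by another on the
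right-hand sides. Dirac measures at $-s$ and $s$ give the equivalence for a
single lag $s$.

Nor does the proof need $\bF$ to be a function space. It applies on any
measurable space with commuting measurable actions of $\BG$ and $(0,\infty)$
and a measurable $1$-homogeneous function $N$ with values in $[0,\infty)$. One
simply reads $N(\theta_s\omega)$ for $|\omega(s)|$. This is the kind of
extension considered in \cite[Remark 5.9]{Last23}.

\end{document}
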